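\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{conj}{Conjecture}
\renewcommand{\theconj}{\Alph{conj}}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\sums}{\sideset{}{^\ast}\sum}

\title[Variance of squarefree integers to small moduli]{On the variance of squarefree integers in arithmetic progressions to small moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11N37, 11N69, 11L07}

\begin{document}

\begin{abstract}
Let $V(x;q)$ be the variance of the number of squarefree integers up to $x$ in the reduced classes modulo $q$. Using the recently established Generalized Riemann Hypothesis, we show that $V(x;q) \ll x^{\eps}(x^{1/2}q^{1/2} + x^{11/17}q^{1/17})$ for every $q \leq x$, and that the second term can be removed for almost all $q \geq x^{1/5}$. This improves a theorem of Le Boudec, and goes below the limit $q = x^{1/3}$ of the work of Gorodetsky, Matom\"aki, Radziwi{\l}{\l} and Rodgers.
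\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Distribution in arithmetic progressions: below the exponent $1/3$}

Given a positive integer $q \leq x$ and a class $a$ coprime to $q$, write
\[
E(x;q,a) = \sum_{\substack{n \leq x \\ n \equiv a \md{q}}} \mu(n)^2 - \frac{x}{q} \prod_{p \nmid q} \left( 1 - \frac1{p^2} \right),
\qquad
V(x;q) = \sums_{a \md{q}} E(x;q,a)^2.
\]
A star always means that the variables of summation are coprime to $q$. Following Montgomery, Le Boudec \cite[Conjecture 1]{LB} predicted that $E(x;q,a) \ll x^{\eps}(x/q)^{1/4}$. In mean square, this reads as follows.

\begin{conj}\label{Conj}
Fix $\eps > 0$. If $q \leq x$, then $V(x;q) \ll x^{1/2+\eps} q^{1/2}$.
\end{conj}

After work of Blomer \cite{Bl}, Nunes \cite{Nu} showed for $x^{31/41+\eps} \leq q \leq x^{1-\eps}$ that
\begin{equation}\label{Asymp}
V(x;q) \sim C_q x^{1/2} q^{1/2}, \qquad
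C_q = \frac{\zeta(3/2)}{\pi} \prod_p \left( 1 - \frac3{p^2} + \frac2{p^3} \right) \prod_{p \mid q} \left( 1 + \frac2p \right)^{-1}.
\end{equation}
Le Boudec \cite[Theorem 1]{LB} then obtained, for all $q \leq x$, the estimate
\begin{equation}\label{LeBoudec}
V(x;q) \ll x^{\eps} \left( x^{1/2} q^{1/2} + x q^{-1/2} \right),
\end{equation}
which settles Conjecture \ref{Conj} for $q \geq x^{1/2}$. Gorodetsky, Matom\"aki, Radziwi{\l}{\l} and Rodgers \cite[Theorem 2]{GMRR} extended \eqref{Asymp} to primes $q \geq x^{5/11+\eps}$, and to primes $q \geq x^{1/3+\eps}$ under the Generalized Lindel\"of Hypothesis. They also observed that the Generalized Riemann Hypothesis (GRH) gives a smoothed form of Conjecture \ref{Conj}, but that it seems hard to remove the smoothing.

In November 2026, Alp\"oge \cite{Al} released a formally verified proof of GRH for Dirichlet $L$-functions. Written accounts are given by B.~Liu \cite[Theorem 1.1]{BLiu} and Banks \cite{Ba}. The range $q \geq x^{1/3+\eps}$ of \cite{GMRR} is therefore unconditional, and our concern is with smaller moduli. All our results rely on this theorem. A reader who prefers to do so may regard them as conditional on GRH.

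\begin{theorem}\label{Main}
Fix $\eps > 0$. If $q \leq x$, then
\[
V(x;q) \ll x^{\eps} \left( x^{1/2} q^{1/2} + x^{11/17} q^{1/17} \right).
\]
\end{theorem}

This saves a power of $x$ over \eqref{LeBoudec} whenever $q \leq x^{1/2-\eps}$. If one combines GRH with the decomposition of Montgomery and Vaughan \cite{MV}, which also underlies \cite{GMRR}, one is led to the second term $x^{2/3}$. Ours equals $x^{2/3}(q^3/x)^{1/51}$, so it is smaller as soon as $q < x^{1/3}$.

For $q \geq x^{1/3}$, Theorem \ref{Main} is optimal up to the factor $x^{\eps}$. Indeed, \eqref{Asymp} holds for every modulus between $x^{1/3+\eps}$ and $x^{1-\eps}$. This extension to composite moduli was anticipated in \cite{GMRR}, and we include a short proof.

\begin{theorem}\label{Second}
Fix $\eps > 0$. If $x^{1/3} \leq q \leq x$, then
\[
V(x;q) = C_q x^{1/2} q^{1/2} + O \left( x^{\eps} \left( x^{1/3} q^{2/3} + x^{7/12} q^{1/4} \right) \right).
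\]
\end{theorem}

On average over the modulus, we reach the conjectured bound well below $x^{1/3}$.

\begin{theorem}\label{Average}
Fix $\eps > 0$. If $1 \leq Q \leq x/2$, then
\[
\frac1Q \sum_{Q \leq q < 2Q} V(x;q) \ll x^{\eps} \left( x^{1/2} Q^{1/2} + \frac{x}{Q^2} \right).
\]
The right-hand side is $\ll x^{1/2+\eps} Q^{1/2}$ when $Q \geq x^{1/5}$.
\end{theorem}

We do not prove Conjecture \ref{Conj} for every modulus in any range below $x^{1/3}$. Its case $q=1$ is the classical conjecture $E(x;1,1) \ll x^{1/4+\eps}$, which is not known to follow from GRH. At this endpoint Theorem \ref{Main} gives the exponent $11/34$, and bilinear methods do better: for instance, H.-Q.~Liu \cite{HLiu} obtained $11/35$.

We shall derive Theorem \ref{Main} from estimates for exponential sums with the M\"obius function in progressions. Fix a smooth non-increasing function $W$ on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $w(u) = W(u) - W(2u)$ is supported in $[1/2,2]$ and takes values in $[0,1]$. With $e(u) = e^{2\pi i u}$, put
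\begin{align*}
M(D,y;q) & = \sum_{a \md{q}} \Bigg| \sum_{d \equiv a \md{q}} \mu(d) \, w\!\left( \frac{d}{D} \right) e\!\left( \frac{y}{d^2} \right) \Bigg|^2, \\
A(D,H;q) & = \frac1H \sum_{H \leq h < 2H} M \left( D, \frac{hx}{q}; q \right).
\end{align*}

\begin{proposition}\label{Prop}
Fix $\eps > 0$. Let $1 \leq D \leq (x/q)^{1/2}$, and let $H \leq x^3$ be a positive integer. Set $K = D/q$ and $T = x/(qD^2)$. Then
\begin{align}
A(D,H;q) & \ll x^{\eps} D T, \label{B1} \\
A(D,H;q) & \ll x^{\eps} D \left( T^{1/2} + K/H \right). \label{B2}
\end{align}
If moreover $K^{3/4} \leq HT \leq K^{3/2}$, then
\begin{equation}\label{B3}
A(D,H;q) \ll x^{\eps} D (HT)^{1/3} K^{1/2}.
\end{equation}
\end{proposition}

The saving over $x^{2/3}$ comes from \eqref{B3}. To prove it, we approximate $e(y/d^2)$ on short intervals by functions $e(bd/(qr)) d^{it}$, and apply GRH to the auxiliary moduli $qr$. Farey dissections of this kind go back to Jutila \cite{Ju}, and the approximation by an additive character times $d^{it}$ is used by Baier \cite{Bai}. Since we work in mean square over the classes modulo $q$, only the factor $r$ of the denominator costs anything. The method thus remains effective when each class contains very few values of $d$. For Theorem \ref{Average} we switch to the complementary divisor, as Hooley \cite{Ho} did for primes.

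\subsection{Density results}

By Theorem \ref{Average} and Markov's inequality, Conjecture \ref{Conj} holds for almost all $q \geq x^{1/5}$.

\begin{corollary}
Fix $\eps > 0$. If $x^{1/5} \leq Q \leq x/2$, then
\[
\# \left\{ Q \leq q < 2Q : V(x;q) > x^{1/2+\eps} q^{1/2} \right\} \ll Q x^{-\eps/2}.
\]
\end{corollary}

For $Q$ above $x^{3/11}$, a separate argument gives a saving which does not shrink with $\eps$. Just below $x^{1/3}$, it leaves only about $Q^{1/2}$ possible exceptions.

\begin{theorem}\label{Exceptions}
Fix $\eps > 0$. If $1 \leq Q \leq x/2$, then
\[
\# \left\{ Q \leq q < 2Q : V(x;q) > x^{1/2+\eps} q^{1/2} \right\} \ll x^{3/4+\eps} Q^{-7/4}.
\]
\end{theorem}

For a single modulus, Theorem \ref{Main} and Chebyshev's inequality control almost all classes.

\begin{corollary}
Fix $\eps > 0$. If $q \leq x$, then all but $O(\varphi(q) x^{-\eps})$ reduced classes $a$ satisfy
\[
|E(x;q,a)| \leq x^{\eps} \left( (x/q)^{1/4} + x^{11/34} q^{-8/17} \right).
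\]
\end{corollary}

In particular, $E(x;q,a) \ll x^{1/4+\eps} q^{1/4}$ for almost all $a$ once $q \geq x^{5/49}$. The corresponding range in \cite[Corollary 3]{LB} begins at $x^{1/4}$.

\subsection{First moment and correlations}

Corollaries 4 and 5 of \cite{LB} are sharpened in the same way.

\begin{corollary}
Fix $\eps > 0$. If $q \leq x$ and $\gamma$ is any permutation of $(\mathbb{Z}/q\mathbb{Z})^{\times}$, then
\[
\sums_{a \md{q}} |E(x;q,a)| \ll x^{\eps} \left( x^{1/4} q^{3/4} + x^{11/34} q^{9/17} \right)
\]
and
\[
\sums_{\substack{n_1, n_2 \leq x \\ n_1 \equiv \gamma(n_2) \md{q}}} \mu(n_1)^2 \mu(n_2)^2 - \frac1{\varphi(q)} \Bigg( \sums_{n \leq x} \mu(n)^2 \Bigg)^2 \ll x^{\eps} \left( x^{1/2} q^{1/2} + x^{11/17} q^{1/17} \right).
\]
\end{corollary}

Both bounds follow from Theorem \ref{Main} by the Cauchy--Schwarz inequality. For the second, let $\overline{E}$ be the mean of $E(x;q,a)$ over the reduced classes. The left-hand side is the sum over these classes of $(E(x;q,a) - \overline{E})(E(x;q,\gamma(a)) - \overline{E})$, so its absolute value is at most $V(x;q)$.

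\section{Preliminaries}

From now on $x$ is large, and $\eps$ may change from line to line. Implied constants may depend on $\eps$, on $W$ and on orders of differentiation.

We use the theorem of \cite{Al,BLiu} that no Dirichlet $L$-function vanishes in $\Re s > 1/2$ only through the following well-known consequences.

\begin{lemma}\label{GRH}
Let $\chi$ be any character modulo $r$, let $N \geq 1$ and let $t, \alpha \in \mathbb{R}$. Then
\begin{align}
L(\sigma + it, \chi) & \ll (r(1+|t|))^{\eps} \qquad (\sigma \geq 1/2, \ |\sigma + it - 1| \geq 1/2), \label{Lindelof} \\
\sum_{n \leq N} \mu(n) \chi(n) n^{it} & \ll N^{1/2} (Nr(1+|t|))^{\eps}, \label{Mobius} \\
\sum_{n \leq N} \mu(n) e(n\alpha) & \ll N^{3/4+\eps}. \label{BH}
\end{align}
\end{lemma}

For \eqref{Lindelof}, and for the same bound on $1/L(\sigma+it,\chi)$ when $\sigma \geq 1/2+\eps$, see \cite[Section 5.7]{IK}. Perron's formula then gives \eqref{Mobius}. The bound \eqref{BH} is due to Baker and Harman \cite{BH}, and is needed only for Theorem \ref{Exceptions}.

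\begin{lemma}\label{Classes}
Let $r \geq 1$ be an integer, let $t \in \mathbb{R}$, and let $I \subset (0,N]$ be an interval, with $N \geq 1$. Then
\[
\sum_{a \md{r}} \Bigg| \sum_{\substack{n \in I \\ n \equiv a \md{r}}} \mu(n) n^{it} \Bigg|^2 \ll N (Nr(1+|t|))^{\eps}.
\]
\end{lemma}

\begin{proof}
By orthogonality, the classes with $\gcd(a,r) = g$ contribute
\[
\frac{\mu(g)^2}{\varphi(r/g)} \sum_{\chi \md{r/g}} \Bigg| \sum_{\substack{gm \in I \\ \gcd(m,g) = 1}} \mu(m) \chi(m) m^{it} \Bigg|^2.
\]
The condition $\gcd(m,g)=1$ turns $\chi$ into a character modulo $r$. We apply \eqref{Mobius} and sum over $g \mid r$.
\end{proof}

The next lemma is a bilinear form of the mean square bounds in short intervals which go back to Selberg \cite{Se}.

\begin{lemma}\label{Kernel}
Let $1 \leq r, D \leq x$, $x^{-5} \leq \ell \leq D$ and $B \geq 1$. Let $\Phi$ be a smooth function supported in $[D/2,2D]^2$, with $\partial_u^i \partial_v^j \Phi(u,v) \ll \ell^{-i-j}$ for all $i,j \geq 0$, and with
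\[
\sup_u \int |\Phi(u,v)| \, dv + \sup_v \int |\Phi(u,v)| \, du \ll B \ell.
\]
Then
\[
\sum_{d_1 \equiv d_2 \md{r}} \mu(d_1) \mu(d_2) \Phi(d_1,d_2) \ll x^{\eps} B D.
\]
\end{lemma}

\begin{proof}
Integration by parts gives, for every $j \geq 0$,
\[
\iint \Phi(u,v) u^{-it_1} v^{-it_2} \frac{du \, dv}{uv} \ll \left( 1 + \frac{\ell |t_1|}{D} \right)^{-j} \left( 1 + \frac{\ell |t_2|}{D} \right)^{-j}.
\]
We may thus truncate the Mellin inversion formula for $\Phi$ to $|t_1|, |t_2| \leq U = x^{\eps} D/\ell$. Up to $O(1)$, our sum becomes
\[
\sum_{a \md{r}} \iint \Phi(u,v) \Gamma_a(u) \Gamma_a(v) \frac{du \, dv}{uv},
\qquad
\Gamma_a(u) = \frac1{2\pi} \int_{-U}^{U} \sum_{\substack{d \leq 2D \\ d \equiv a \md{r}}} \mu(d) \left( \frac{d}{u} \right)^{it} dt.
\]
Since $2|\Gamma_a(u) \Gamma_a(v)| \leq |\Gamma_a(u)|^2 + |\Gamma_a(v)|^2$, this is
\[
\ll \frac{B \ell}{D} \sum_{a \md{r}} \int_0^{\infty} |\Gamma_a(u)|^2 \frac{du}{u} \ll \frac{B\ell}{D} \cdot x^{\eps} U D,
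\]
by Plancherel's theorem and Lemma \ref{Classes}.
\end{proof}

Finally, we recall van der Corput's estimate \cite[Theorem 2.2]{GK}.

\begin{lemma}\label{Corput}
Let $f$ be a smooth real function on an interval $I$ of length $|I| \geq 1$, with $|f''| \asymp \lambda > 0$ on $I$. Then $\sum_{k \in I} e(f(k)) \ll |I| \lambda^{1/2} + \lambda^{-1/2}$.
\end{lemma}

\section{Proofs}

We write $z = x/q$ and $\nu(d) = \mu(d) w(d/D)$, and $\|\xi\|$ is the distance from $\xi$ to $\mathbb{Z}$.

\subsection{Proof of Proposition \ref{Prop}}

Note that $T = z/D^2 \geq 1$.

\subsubsection*{The bound \eqref{B1}}
Let
\[
P(\xi) = \frac1H \sum_{h \in \mathbb{Z}} W \left( \frac{|h|}{2H} \right) e(h\xi).
\]
This function is real and even, and $P^{(j)} \ll H^j$. Poisson summation gives $P(\xi) \ll (1 + H\|\xi\|)^{-2}$. Hence, if $g$ is a smooth real function with $|g'| \asymp \Theta/D$ on $[D/2,2D]$ for some $\Theta > 0$, a change of variable shows that
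\begin{equation}\label{Pint}
\int_{D/2}^{2D} |P(g(u))| \, du \ll (1+\Theta) \frac{D}{H\Theta}.
\end{equation}
Opening the squares, we find for every positive integer $q$ that
\begin{equation}\label{Sigma}
A(D,H;q) \leq \frac1H \sum_{h \in \mathbb{Z}} W \left( \frac{|h|}{2H} \right) M(D,hz;q) = \Sigma(q),
\end{equation}
where
\[
\Sigma(q) = \sum_{d_1 \equiv d_2 \md{q}} \nu(d_1) \nu(d_2) P \left( \frac{x}{qd_1^2} - \frac{x}{qd_2^2} \right).
\]
We apply Lemma \ref{Kernel} to $\Phi(u,v) = w(u/D) w(v/D) P(z/u^2 - z/v^2)$, with $r = q$ and $\ell = D/(HT)$. By \eqref{Pint} with $\Theta = T$, we may take $B = T$. This gives \eqref{B1}.

\subsubsection*{The bound \eqref{B2}}
Trivially $M(D,y;q) \ll D(1+K)$, so we may suppose that $K \geq T^{1/2}$. Let $H_0 = \min\{H, \lfloor K T^{-1/2} \rfloor\}$, and cover $[H,2H)$ by $O(H/H_0)$ blocks $[h_0, h_0+H_0)$ with $h_0 \in \mathbb{Z}$. Fix a block and a class $a$. Let $d$ run over the integers of $[D/2,2D]$ in this class, and put $c_d = \nu(d) e(h_0 z/d^2)$. Since $|c_d| \leq 1$ and the Fej\'er kernel is non-negative,
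\begin{align*}
\sum_{0 \leq h < H_0} \Big| \sum_d c_d \, e(hz/d^2) \Big|^2
& \leq 2 \sum_{|h| < 2H_0} \left( 1 - \frac{|h|}{2H_0} \right) \Big| \sum_d c_d \, e(hz/d^2) \Big|^2 \\
& \leq 2 \sum_{|h| < 2H_0} \Big| \sum_d e(hz/d^2) \Big|^2.
\end{align*}
The term $h=0$ is $O(K^2)$. For $h \neq 0$, we write $d = a + qk$ and use Lemma \ref{Corput} with $\lambda = |h|T/K^2$, which bounds the term by $O(|h|T + K^2/|h|)$. The total is $\ll H_0^2 T + K^2 \log x \ll K^2 \log x$. Summing over blocks and classes, we obtain $A(D,H;q) \ll DK H_0^{-1} \log x$, and \eqref{B2} follows.

\subsubsection*{The bound \eqref{B3}}
Fix $h \in [H,2H)$ and put
\[
y = hz, \qquad F = y/D^2 = hT, \qquad R = 3K^{1/2} F^{-1/3}.
\]
We have $F \geq 1$ and $K^{3/4} \leq F \leq 2K^{3/2}$, so that $R > 1$ and $1/R \leq F/(3K)$. Divide $(D/2,2D]$ into $\lceil F^{1/3} \rceil$ intervals $I_j = (u_j,u_{j+1}]$ of equal length $L \asymp DF^{-1/3}$. Set
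\[
f(u) = y/u^2, \qquad \xi(u) = q \, (uf'(u))' = 4qy/u^3.
\]
On $[D/2,2D]$ the function $\xi$ is decreasing, and
\begin{equation}\label{xi}
\frac{F}{2K} \leq \xi(u) \leq \frac{32F}{K}, \qquad L |\xi'(u)| \asymp \frac{F^{2/3}}{K} \asymp \frac1{R^2}.
\end{equation}
By Dirichlet's theorem, we attach to each $j$ integers $b$ and $r$ with
\[
1 \leq r \leq R, \qquad |\xi(u_j) - b/r| \leq 1/(rR).
\]
The first part of \eqref{xi} and the inequality $1/R \leq F/(3K)$ force $1 \leq b \leq 33rF/K$. By the second part, the points $\xi(u_j)$ are $\gg R^{-2}$ apart, so a given pair $(b,r)$ is attached to $O(R/r)$ indices. Consequently,
\begin{equation}\label{count}
\text{each denominator $r \leq R$ is attached to $O(FR/K)$ indices $j$.}
\end{equation}

Fix $j$ and its pair $(b,r)$, and define
\[
\lambda = u_j \left( f'(u_j) - \frac{b}{qr} \right), \qquad \rho(u) = f(u) - \frac{bu}{qr} - \lambda \log u.
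\]
Then $\lambda \ll F$, and $u\rho'(u)$ vanishes at $u_j$. By \eqref{xi}, we have on $I_j$
\[
(u\rho'(u))' = \frac1q \left( \xi(u) - \frac{b}{r} \right) \ll \frac1{qrR}.
\]
It follows that
\[
\int_{I_j} |\rho'(u)| \, du \ll \frac{L^2}{DqrR} \ll \frac{R}{r}.
\]
Thus $w(u/D) e(\rho(u))$ is bounded and has variation $O(R/r)$ on $I_j$. Denote by $M_j$ the quantity $M(D,y;q)$ with $d$ restricted to $I_j$. Partial summation and Minkowski's inequality give
\[
M_j \ll \frac{R^2}{r^2} \sup_{I} \sum_{a \md{q}} \Bigg| \sum_{\substack{d \in I \\ d \equiv a \md{q}}} \mu(d) d^{2\pi i \lambda} e \left( \frac{bd}{qr} \right) \Bigg|^2,
\]
where $I$ runs over the subintervals of $I_j$. A class modulo $q$ is the union of $r$ classes modulo $qr$, on each of which $e(bd/(qr))$ is constant. By the Cauchy--Schwarz inequality and Lemma \ref{Classes} for the modulus $qr$, the sum over $a$ is $\ll x^{\eps} rD$. Hence $M_j \ll x^{\eps} DR^2/r$. Using Minkowski's inequality again, together with \eqref{count}, we get
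\[
M(D,y;q)^{1/2} \leq \sum_j M_j^{1/2} \ll x^{\eps} D^{1/2} \frac{FR^2}{K} \sum_{r \leq R} r^{-1/2} \ll x^{\eps} D^{1/2} F^{1/3} R^{1/2}.
\]
So $M(D,y;q) \ll x^{\eps} D F^{1/3} K^{1/2}$, and averaging over $h$ proves \eqref{B3}.

\subsection{Proof of Theorem \ref{Main}}\label{Reduction}

Replacing $x$ by $\lfloor x \rfloor + 1/2$ alters $V(x;q)^{1/2}$ by at most $1$. In the proofs of all four theorems, we may therefore assume that $x \in \mathbb{Z} + 1/2$.

Let $\psi(\xi) = \{\xi\} - 1/2$, and let $\bar{d}$ be an inverse of $d$ modulo $q$. From $\mu(n)^2 = \sum_{d^2 \mid n} \mu(d)$ we obtain
\[
E(x;q,a) = \sums_{d \geq 1} \mu(d) \Delta_d(a),
\]
where
\begin{equation}\label{Delta}
\Delta_d(a) = \sum_{\substack{m \leq x/d^2 \\ md^2 \equiv a \md{q}}} 1 - \frac{z}{d^2} = \psi \left( - \frac{a \bar{d}^2}{q} \right) - \psi \left( \frac{z}{d^2} - \frac{a \bar{d}^2}{q} \right).
\end{equation}
Let $1 \leq Y \leq x^{1/2}$. As in \cite{MV,GMRR}, we separate the small and the large values of $d$. We write $E(x;q,a) = E^{\flat}(a) + E^{\sharp}(a)$, where the two parts carry the weights $W(d/Y)$ and $1 - W(d/Y)$ respectively.

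We begin with $E^{\sharp}$. For a character $\chi$ modulo $q$, set
\[
Z(s) = \sum_{d \geq 1} \mu(d) \left( 1 - W(d/Y) \right) \chi(d)^2 d^{-2s}.
\]
By \eqref{Mobius} and partial summation, $Z$ is holomorphic for $\Re s > 1/4$, and $Z(s) \ll x^{\eps} Y^{-1/2}$ for $1/2 \leq \Re s \leq 2$ and $|\Im s| \leq x$. The sum $\sum_a \chi(a) E^{\sharp}(a)$ equals the sum up to $x$ of the coefficients of $L(s,\chi) Z(s)$, minus the residue of $L(s,\chi) Z(s) x^s/s$ at $s=1$. These coefficients are bounded by the divisor function. We apply Perron's formula truncated at height $x$ and move the contour to $\Re s = 1/2$. By \eqref{Lindelof}, the truncation and the horizontal segments contribute $O(x^{\eps})$, and the vertical segment contributes $O(x^{1/2+\eps} Y^{-1/2})$. Orthogonality of characters now yields
\begin{equation}\label{Large}
\sums_{a \md{q}} E^{\sharp}(a)^2 \ll x^{1+\eps}/Y.
\end{equation}

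We turn to $E^{\flat}$, and take for $Y$ the largest power of $2$ not exceeding $z^{1/2}$. Write $E^{\flat} = E_1 - E_2$ according to the last expression in \eqref{Delta}. We have
\[
\sums_{a \md{q}} \chi(a) E_1(a) = \Bigg( \sum_{d \geq 1} \mu(d) W(d/Y) \chi(d)^2 \Bigg) \sums_{b \md{q}} \chi(b) \psi(-b/q).
\]
By \eqref{Mobius} and orthogonality, the sum of the $E_1(a)^2$ is $\ll x^{\eps} qY \leq x^{1/2+\eps} q^{1/2}$.

For $E_2$ we use, with $J = x^3$, the expansion
\begin{equation}\label{Fourier}
\psi(\xi) = - \sum_{0 < |h| \leq J} \frac{e(h\xi)}{2\pi i h} + O \left( \frac1{J\|\xi\|} \right).
\end{equation}
As $x \in \mathbb{Z} + 1/2$, we have $\|z/d^2 - a\bar{d}^2/q\| \geq 1/(2qd^2)$. The error terms thus contribute $O(qY^3/J) = O(1/x)$ to $E_2(a)$. Moreover $W(d/Y) = \sum_D w(d/D)$, where $D$ runs over the powers of $2$ in $[1,Y]$. Therefore
\[
E_2(a) = - \sum_D \sum_{0 < |h| \leq J} \frac1{2\pi i h} \ \sums_{b \md{q}} S_{D,h}(b) \, e \left( - \frac{ah\bar{b}^2}{q} \right) + O(1/x),
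\]
where $S_{D,h}(b) = \sum_{d \equiv b \md{q}} \nu(d) e(hz/d^2)$. On reduced classes, the map $b \mapsto h\bar{b}^2$ modulo $q$ has fibres of size $O(q^{\eps} \gcd(h,q))$. By Parseval's identity and the Cauchy--Schwarz inequality,
\[
\sum_{a \md{q}} \Bigg| \ \sums_{b \md{q}} S_{D,h}(b) \, e \left( - \frac{ah\bar{b}^2}{q} \right) \Bigg|^2 \ll q^{1+\eps} \gcd(h,q) M(D,|h|z;q).
\]
We sum over $D$ and $h$ by Minkowski's inequality, and then apply the Cauchy--Schwarz inequality with $\sum_{h \leq J} \gcd(h,q)/h \ll x^{\eps}$. Together with \eqref{Large} and the bound for $E_1$, this gives
\begin{equation}\label{Key}
V(x;q) \ll x^{\eps} \Big( x^{1/2} q^{1/2} + q \sum_{D,H} A(D,H;q) \Big),
\end{equation}
where $D$ and $H$ run over the powers of $2$ with $1 \leq D \leq (x/q)^{1/2}$ and $1 \leq H \leq x^3$.

Fix such $D$ and $H$. In the notation of Proposition \ref{Prop}, put $G = K^{5/17} T^{11/17}$. We claim that
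\begin{equation}\label{Claim}
A(D,H;q) \ll x^{\eps} D \left( T^{1/2} + G \right).
\end{equation}
If $T \leq K^{5/6}$, then $T \leq G$ and we use \eqref{B1}. If $H \geq K/G$, we use \eqref{B2}. There remains the case
\[
T > K^{5/6}, \qquad 1 \leq H < K^{12/17} T^{-11/17}.
\]
Here $1 \leq T < K^{12/11}$, so $K > 1$ and $K^{5/6} < HT < K^{12/17} T^{6/17} < K^{12/11}$. Hence \eqref{B3} applies, and
\[
(HT)^{1/3} K^{1/2} \leq K^{25/34} T^{2/17} = G \, \big( K^{5/6}/T \big)^{9/17} \leq G.
\]
This proves \eqref{Claim}. Since $K^2T = x/q^3$, we have
\[
qDT^{1/2} = x^{1/2} q^{1/2}, \qquad qDG = q^2 (K^2T)^{11/17} = x^{11/17} q^{1/17},
\]
and Theorem \ref{Main} follows from \eqref{Key}.

\subsection{Proof of Theorem \ref{Second}}

We use the decomposition of section \ref{Reduction}, now with $Y = x^{1/3}$. As $q>1$, we may apply \eqref{Fourier} to both terms of \eqref{Delta}. This gives
\[
E^{\flat}(a) = \sums_{d \geq 1} \mu(d) W(d/Y) \sum_{0 < |h| \leq J} \frac{e(hz/d^2) - 1}{2\pi i h} \, e \left( - \frac{ah\bar{d}^2}{q} \right) + O(1/x).
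\]
We take the squared modulus and sum over the reduced classes. Since $E^{\flat}(a) \ll Y$, the error term contributes $O(Y)$. In the term indexed by $(d_1,h_1)$ and $(d_2,h_2)$, write $d_i = gf_i$ with $\gcd(f_1,f_2)=1$, and put $n = h_1f_2^2 - h_2f_1^2$. The sum over $a$ is a Ramanujan sum. It equals $\varphi(q)$ if $n=0$, and its absolute value is always at most $s = \gcd(n,q)$.

Consider the terms with $n \neq 0$. We have $\gcd(h_1,s) = \gcd(h_2,s)$, and we divide $h_1$, $h_2$ and $s$ by this divisor of $q$, which does not decrease $s/|h_1h_2|$. These terms therefore contribute
\[
\ll x^{\eps} \sum_{g \leq 2Y} \max_{s \mid q} N(s,2Y/g), \qquad N(s,X) = \sum \frac{s}{|h_1h_2|}.
\]
The last sum is over $0 < |h_1|, |h_2| \leq J$ and coprime $f_1, f_2 \leq X$, such that $\gcd(h_1h_2f_1f_2,s) = 1$ and $h_1f_2^2 - h_2f_1^2$ is a non-zero multiple of $s$. We bound it in two ways.

First we count lattice points, as in \cite{LB}. Given $h_1$ and $h_2$, we have $f_1 \equiv \varrho f_2 \md{s}$ for one of $O(s^{\eps})$ classes $\varrho$. Two distinct primitive vectors $(f_1,f_2)$ with the same $\varrho$ have determinant at least $s$ in absolute value, so they make an angle $\gg s/X^2$. There are thus $O(1+X^2/s)$ of them, and $N(s,X) \ll x^{\eps}(q + X^2)$.

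Next, suppose by symmetry that $|h_2| \leq |h_1|$, and restrict to $H \leq |h_1| < 2H$. Given $h_2$ and $f_1$, there are $O(HX^2/s)$ possible values of $h_1f_2^2$, each coming from $O(x^{\eps})$ pairs $(h_1,f_2)$. Hence $N(s,X) \ll x^{\eps} X^3$.

Combining the two bounds gives $N(s,X) \ll x^{\eps}(X^2 + q^{2/3}X)$. The terms with $n \neq 0$ therefore contribute $\ll x^{\eps}(Y^2 + q^{2/3}Y)$.

If $n=0$, then $h_i = jf_i^2$ for some integer $j \neq 0$. Extending the sum to all $j \neq 0$ costs $O(qY^2/J)$, and
\[
\sum_{j \neq 0} \frac{\sin^2(\pi j u)}{\pi^2 j^2} = \{u\}(1 - \{u\}) =: \beta(u).
\]
Up to $O(1)$, these terms thus contribute
\[
\varphi(q) \sums_{\substack{g, f_1, f_2 \geq 1 \\ \gcd(f_1,f_2) = 1}} \frac{\mu(gf_1) \mu(gf_2)}{f_1^2 f_2^2} \, W \left( \frac{gf_1}{Y} \right) W \left( \frac{gf_2}{Y} \right) \beta \left( \frac{z}{g^2} \right).
\]
As $\beta(u) \leq u$ for $u \geq 0$, removing the weights $W$ costs $\ll q \sum_g z g^{-2} \min\{1,g/Y\} \ll x^{1+\eps}/Y$. What remains is $\varphi(q) \sum_g \kappa(g) \beta(z/g^2)$, where $\kappa(g) = \mu(g)^2 \prod_{p \nmid gq} (1 - 2/p^2)$ if $\gcd(g,q)=1$, and $\kappa(g)=0$ otherwise. Write $\kappa = 1 * \kappa_0$. Comparing Euler products, we find that
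\[
\sum_{k \geq 1} \frac{|\kappa_0(k)|}{k^{2/3}} \ll q^{\eps}, \qquad
\sum_{k \geq 1} \frac{\kappa_0(k)}{k} = \frac{\varphi(q)}{q} \prod_{p \nmid q} \left( 1 - \frac3{p^2} + \frac2{p^3} \right).
\]
Furthermore, for all $v > 0$,
\[
\sum_{m \geq 1} \beta(v/m^2) = \int_0^{\infty} \beta(v/u^2) \, du + O(v^{1/3}) = \frac{\zeta(3/2)}{\pi} v^{1/2} + O(v^{1/3}).
\]
The integral is evaluated termwise, using $\int_0^{\infty} t^{-3/2} \sin^2 t \, dt = \sqrt{\pi}$. The first equality is clear for $v<1$. For $v \geq 1$ it holds because $\beta(v/u^2)$ is bounded and has variation at most $v^{1/3}$ on $u \geq v^{1/3}$.

We take $v = z/k^2$, and note that $1 - 3/p^2 + 2/p^3 = (1-1/p)^2(1+2/p)$. Altogether,
\[
\sums_{a \md{q}} E^{\flat}(a)^2 = C_q x^{1/2} q^{1/2} + O \left( x^{\eps} \left( x^{2/3} + x^{1/3} q^{2/3} \right) \right).
\]
In our range this is $\ll x^{1/2+\eps} q^{1/2}$, and $x^{2/3} \ll x^{7/12} q^{1/4}$. By \eqref{Large} and the Cauchy--Schwarz inequality, the left-hand side differs from $V(x;q)$ by $O(x^{7/12+\eps} q^{1/4})$. Theorem \ref{Second} follows.

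\subsection{Proof of Theorem \ref{Average}}

Fix powers of two $D$ and $H$ with $1 \leq D \leq (x/Q)^{1/2}$ and $1 \leq H \leq x^3$. In this section and the next, we put
\[
K = D/Q, \qquad T = x/(QD^2) \geq 1, \qquad T_k = xk/D^3 = Tk/K.
\]
In view of \eqref{Key}, it is enough to show that
\begin{equation}\label{Goal}
\sum_{Q \leq q < 2Q} A(D,H;q) \ll x^{\eps} \left( QD + x/Q^2 \right).
\end{equation}
The function $\Omega(u) = w(u) + w(u/2)$, extended by zero to $\mathbb{R}$, is smooth, non-negative, supported in $[1/2,4]$ and equal to $1$ on $[1,2]$. By \eqref{Sigma}, the left-hand side of \eqref{Goal} is at most $\sum_{q \geq 1} \Omega(q/Q) \Sigma(q)$. In this sum, the terms with $d_1 = d_2$ contribute $O(QD)$.

In the other terms we may assume by symmetry that $d_2 > d_1$. We write $d_2 - d_1 = qk$, so that $1 \leq k \leq 3K$, and we eliminate $q$. These terms then add up to
\[
2 \sum_{1 \leq k \leq 3K} \ \sum_{d_1 \equiv d_2 \md{k}} \mu(d_1) \mu(d_2) \Phi_k(d_1,d_2),
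\]
where
\[
\Phi_k(u,v) = w \left( \frac{u}{D} \right) w \left( \frac{v}{D} \right) \Omega \left( \frac{v-u}{kQ} \right) P(g_k(u,v)), \qquad
g_k(u,v) = xk \left( \frac1{uv^2} + \frac1{u^2v} \right).
\]
On $[D/2,2D]^2$ we have
\[
\partial_u^i \partial_v^j g_k \ll T_k D^{-i-j}, \qquad |\partial_u g_k| \asymp |\partial_v g_k| \asymp T_k/D.
\]
Thus $\Phi_k$ satisfies the derivative condition of Lemma \ref{Kernel} with
\[
\ell = \min \{ D, \ kQ, \ D/(HT_k) \}.
\]
The integral of $|\Phi_k|$ in either variable is $\ll \min\{D,kQ\}$ because of the support, and it is $\ll (1+T_k) D/(HT_k)$ by \eqref{Pint}. As $T_k \leq 3T$, it is $\ll T\ell$ in all cases. Lemma \ref{Kernel}, with $r=k$ and $B=T$, bounds the contribution of each $k$ by $O(x^{\eps} DT)$. Since $KDT = x/Q^2$, this proves \eqref{Goal} and Theorem \ref{Average}.

\subsection{Proof of Theorem \ref{Exceptions}}

We argue as in the classical treatment of the exceptional set in Goldbach's problem. Fix $D$ and $H$ as above. For $Q \leq q < 2Q$, \eqref{Sigma} gives
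\[
A(D,H;q) \ll D + \Xi(q), \qquad \Xi(q) = \sum_{1 \leq k \leq 2K} |\Xi(q,k)|,
\]
where
\[
\Xi(q,k) = \sum_{d \leq 2D} \mu(d) \nu(d+qk) \phi(d), \qquad \phi(u) = w \left( \frac{u}{D} \right) P \left( \frac{z}{u^2} - \frac{z}{(u+qk)^2} \right).
\]
On $[D/2,2D]$, the $j$-th derivative of the argument of $P$ has absolute value $\asymp T_k D^{-j}$. Hence, using \eqref{Pint},
\[
\phi^{(j)} \ll \left( \frac{1+HT_k}{D} \right)^j, \qquad
\int_0^{\infty} |\phi(u)|^2 \frac{du}{u} \ll \min \left\{ 1, \frac{1+T_k}{HT_k} \right\} \ll \frac{T}{1+HT_k}.
\]
We apply Mellin inversion to $\phi$, truncated to $|t| \leq x^{\eps}(1+HT_k)$. The Cauchy--Schwarz inequality and Plancherel's theorem give
\[
|\Xi(q,k)|^2 \ll 1 + x^{\eps} T \int_{|t| \leq x^5} |C(qk,t)|^2 \frac{dt}{1+|t|}, \qquad C(n,t) = \sum_{d \leq 2D} \mu(d) d^{it} \nu(d+n).
\]
By Parseval's identity, \eqref{BH} and partial summation, we have uniformly in $t$
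\[
\sum_{n \in \mathbb{Z}} |C(n,t)|^2 = \int_0^1 \Big| \sum_{d \leq 2D} \mu(d) d^{it} e(-d\alpha) \Big|^2 \Big| \sum_{m} \nu(m) e(m\alpha) \Big|^2 d\alpha \ll D^{5/2+\eps}.
\]
Each $n$ arises from $O(x^{\eps})$ pairs $(q,k)$. The Cauchy--Schwarz inequality in $k$ therefore yields
\[
\sum_{Q \leq q < 2Q} \Xi(q)^2 \ll x^{\eps} K T D^{5/2}.
\]
So the inequality $\Xi(q) \leq DT^{1/2} = (x/Q)^{1/2}$ fails for only $\ll x^{\eps} K D^{1/2} \leq x^{3/4+\eps} Q^{-7/4}$ moduli. We discard these for each of the $O((\log x)^2)$ pairs $(D,H)$. For all remaining $q$, \eqref{Key} gives $V(x;q) \ll x^{1/2+\eps/2} q^{1/2}$. As $x$ is large, Theorem \ref{Exceptions} follows.

\end{document}
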